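\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The limit law of the number of accessible paths with backsteps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give independent uniform fitnesses to the sites of the hypercube $\{0,1\}^L$, and count the paths of increasing fitness, backsteps allowed, that lead from the origin to the fittest site. When this site is at a distance of order $L$, such paths are known to appear as the starting fitness crosses a window of width $1/L$. We determine the limit law of their number for every distance $2\le H\le L$ and every starting fitness. In the critical window it is a mixed compound Poisson law: paths come in clusters of size $2^K$ with $K$ Poisson, and the intensity of the clusters is proportional to the product $WW'$ of two independent branching random walk martingale limits. Below the window, the number of paths divided by its mean converges to $WW'$. This gives the exact profile of the transition, which for $H=o(L)$ is a Gumbel profile. We also show that, in the House-of-Cards model, the fittest site is accessible with probability
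$1-\frac12\sinh^{-1}(2)+\frac{2}{\sqrt5\,L}\,(\ln L+B+o(1))$,
and we identify the constant $B$.
\end{abstract}

\section{Introduction}

\subsection{Definition of the model}

The House-of-Cards model \cite{kingman,kl} describes a genotype as a site of $\{0,1\}^L$ and a mutation as the flip of one bit, in either direction. Under strong selection a population only accepts mutations that raise its fitness. We use the normalization of \cite{bbs}:
\begin{enumerate}
\item One site $w$, the fittest, has fitness $1$.
\item The other fitnesses are independent and uniform on $[0,1]$.
\item A path, of any length, is \emph{open} if the fitness increases strictly along it.
\end{enumerate}
We study the open paths from $o=(0,\ldots,0)$ to $w$. The site $w$ is deterministic except in Theorem~\ref{thm4}, where it is uniform, as in the original model.

\subsection{Notations}
\begin{itemize}
\item $d(\cdot,\cdot)$ is the Hamming distance and $H=d(o,w)$. We take the bits $1,\ldots,H$ of $w$ equal to $1$. Flipping the bit $a$ of $v$ gives $v+e_a$.
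\item $\Theta$ is the number of open paths from $o$ to $w$. We write $\P^x$ and $\E^x$ when the fitness of $o$ is conditioned to be $x$, and we put $t=1-x$.
\item $G_d(u)=\sinh(u)^d\cosh(u)^{L-d}$ and $r(\alpha,u)=\alpha\coth u+(1-\alpha)\tanh u$.
\item The two main parameters are
\[
\mu=G_H'(t)=L\,r(H/L,t)\,G_H(t),\qquad \tau=\frac{t}{r(H/L,t)}.
\]
\item $x^*_\alpha$ is the solution of $\sinh(1-x)^\alpha\cosh(1-x)^{1-\alpha}=1$.
\item Limits are taken as $L\to\infty$, ``w.h.p.'' means with probability tending to $1$, and $c,C$ are positive constants that may change from line to line.
\end{itemize}

\subsection{Results of previous works}

For paths without backsteps, Hegarty and Martinsson \cite{hm} located the transition at $x=(\ln L)/L$. For $x$ of order $1/L$, Berestycki, Brunet and Shi \cite{bbs0} obtained a limit law given by the product of two independent exponential variables. The same product drives the Poisson limits found by Kistler, Schertzer and Schmidt \cite{kss} and by Eide, G\"osgens and Pra{\l}at \cite{egp} in two directed models with weights on the edges.

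Backsteps were treated by Berestycki, Brunet and Shi in \cite{bbs}. They proved that $\E^x(\Theta)\le\mu$ and that, when $H/L\to\alpha$,
\[
\big[\E^x(\Theta)\big]^{1/L}\to\sinh(t)^\alpha\cosh(t)^{1-\alpha},
\qquad
\limsup\P(\Theta\ge1)\le x^*_\alpha .
\]
They conjectured that $\P^x(\Theta\ge1)\to1$ for $x<x^*_\alpha$ and all $\alpha\in[0,1]$. Martinsson \cite{mar15} proved this for $\alpha\ge0.002$.

The sharpest result is due to Li \cite{li}. For fixed $\alpha>0$ and $H=\lfloor\alpha L\rfloor$, the transition takes place in a window of width $1/L$ around
\[
x^*_\alpha+\frac{\ln L}{r(\alpha,1-x^*_\alpha)\,L},
\]
and inside this window $\P^x(\Theta\ge1)$ stays away from $0$ and $1$. Schmiegelt and Krug \cite{sk} studied the threshold on other Cartesian power graphs, also at distances of order $L$. As far as we know, the limit of the probability inside the window, the law of $\Theta$, and the transition for $H=o(L)$ have all remained open.

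\subsection{Our results}

We first define the variable $W=W(\alpha,t)$. For $t=0$, set $W=1$. For $t>0$, consider a population with one ancestor born at time $0$, in which every individual has children at rate $1$ forever. Each child gets an independent mark $A$, equal to $\coth t$ with probability $\alpha$ and to $\tanh t$ otherwise. With $r=r(\alpha,t)=\E(A)$, let
\begin{equation}\label{Wk}
W_k=\sum_{z\text{ in generation }k}e^{-r\,(\text{birth time of }z)}\prod(\text{the $k$ marks on the line of $z$}).
\end{equation}
This is a non-negative martingale of mean $1$, and $W$ is its limit. Decomposing at the first generation shows that $\phi(\theta)=\E(e^{-\theta W})$ solves
\[
-r\theta\phi'(\theta)=\phi(\theta)\big[1-\alpha\phi(\theta\coth t)-(1-\alpha)\phi(\theta\tanh t)\big].
\]

\begin{theorem}\label{thm1}
Let $H\in\{2,\ldots,L\}$ and $x\in[0,1)$ depend on $L$, with
\[
H/L\to\alpha\in[0,1],\qquad t\to t_\infty\in[0,1],\qquad \mu\to\mu_\infty\in(0,\infty].
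\]
Then $\tau$ has a limit $\tau_\infty>0$, equal to $1$ if $t_\infty=0$, and $\E^x(\Theta)\sim e^{-\tau}\mu$. Let $W,W'$ be independent copies of $W(\alpha,t_\infty)$. They are almost surely positive and have mean $1$.
\begin{itemize}
\item If $\mu_\infty<\infty$, put $\lambda=\mu_\infty e^{-t_\infty-2\tau_\infty}$. Then
\[
\Theta\to\sum_{i=1}^{\Pi}2^{K_i}\qquad\text{in law},
\]
where, given $(W,W')$, the variables $\Pi,K_1,K_2,\ldots$ are independent and Poisson, $\Pi$ with mean $\lambda WW'$ and each $K_i$ with mean $t_\infty+\tau_\infty$. In particular,
\[
\P^x(\Theta\ge1)\to1-\E\big(e^{-\lambda WW'}\big).
\]
\item If $\mu_\infty=\infty$, then $\Theta/\E^x(\Theta)\to WW'$ in law. In particular $\P^x(\Theta\ge1)\to1$.
\end{itemize}
\end{theorem}

Up to passing to a subsequence, this covers every non-trivial choice of $H$ and $x$. Indeed, w.h.p.\ there is no open path if $\mu\to0$, and there is always one if $H=1$.

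When $H$ is of order $L$ we obtain the profile of Li's window. With an additional tail estimate, we also obtain the unconditioned probability up to $o(1/L)$.

\begin{theorem}\label{thm2}
Suppose that $H/L\to\alpha>0$, and let $r_L=r(H/L,1-x^*_{H/L})$. Write $t^*=1-x^*_\alpha$, $r^*=r(\alpha,t^*)$, $W=W(\alpha,t^*)$ and
\[
b_\alpha=\ln r^*-t^*-2t^*/r^*.
\]
For fixed $z\in\mathbb R$ and $x=x^*_{H/L}+\frac{\ln L+z}{r_LL}$,
\[
\P^x(\Theta\ge1)\to1-\E\exp\big(-e^{b_\alpha-z}WW'\big).
\]
Moreover $\ln W$ is integrable and, with $\gamma$ denoting Euler's constant,
\[
\P(\Theta\ge1)=x^*_{H/L}+\frac{\ln L+B_\alpha+o(1)}{r_LL},
\qquad B_\alpha=b_\alpha+\gamma+2\,\E(\ln W).
\]
\end{theorem}

At smaller distances the random factor disappears.

\begin{theorem}\label{thm3}
If $2\le H=o(L)$, then
\[
\sup_{0\le x<1}\Big|\P^x(\Theta\ge1)-1+\exp\big(-e^{-2}\mu\big)\Big|\to0,
\]
and $\mu=1$ at a point where $t^2\sim\frac{H-1}{L}\ln\frac LH$.
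\end{theorem}

This includes the case $\alpha=0$ of the conjecture of \cite{bbs}. Our last result concerns the original model.

\begin{theorem}\label{thm4}
If the fittest site is uniform on the hypercube, then, with $\Lambda_0=\ln\frac{1+\sqrt5}2$,
\[
\P(\Theta\ge1)=x^*_{1/2}+\frac2{\sqrt5\,L}\Big(\ln L+B_{1/2}+\frac{\Lambda_0}{2\sqrt5}-\frac{\Lambda_0^2}{20}+o(1)\Big).
\]
\end{theorem}

The proof plants one open path in the landscape and identifies the other open paths that this creates. Those that share its beginning or its end produce $W$ and $W'$. The rest differ from it by small ``bubbles'', each of which doubles the count.

Several ingredients come from earlier work. The description of a typical path by independent bits, and the study of its nearby repeated flips, are in \cite{li}. Bounding the excursions from a distinguished path is the method of \cite{mar18,sk}, and \eqref{key} below is a quantitative form, for the hypercube, of the criterion of \cite{mar18}. The separate treatment of the two ends is in \cite{bbs0,kss,egp}, and amplification through disjoint subcubes is in \cite{hm}.

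Section~\ref{sec2} studies a typical path. Theorems~\ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4} are then proved in Sections~\ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Estimates for a typical path}\label{sec2}

The hypotheses of Theorem~\ref{thm1} are in force in Sections~\ref{sec2} and~\ref{sec3}, and $L$ is large.

\subsection{Some remarks about the parameters}\label{param}

Put $N=Lt\,r(H/L,t)$, so that $\tau=Lt^2/N$. Put also $M=\max(1,\mu)$ and $\Lambda(u)=\ln\coth u$. For $0<u\le1$ one has $\Lambda(u)\ge\max(\frac14,\ln\frac1u)$, and
\begin{equation}\label{Gprime}
G_d'(u)=e^{-d\Lambda(u)}\cosh(u)^LR_d(u),\qquad R_d(u)=\frac d{\sinh u\cosh u}+L\tanh u .
\end{equation}
As $R_H(t)=N/t$, we have $Lt\tanh t\le N\le H+Lt^2$ and
\begin{equation}\label{lnmu}
\ln\mu=L\ln\cosh t-H\Lambda(t)+\ln\frac Nt\le\frac{Lt^2}2-(H-1)\Lambda(t)+\ln N .
\end{equation}
If $N$ were bounded along a subsequence, then $t$ and $\mu$ would tend to $0$ along it. Hence $N\to\infty$. Since $H\ge2$, \eqref{lnmu} gives $H\Lambda(t)\le Lt^2+2\ln N+O(1)$, and therefore $N\le5Lt^2+8\ln N+O(1)$. It follows that
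\begin{equation}\label{tau}
\tfrac16\le\tau\le2,\qquad H\Lambda(t)=O(N),\qquad \ln M=O(N).
\end{equation}
If $t_\infty=0$, then $H=o(N)$ and $\tau\to1$. If $t_\infty>0$, then $N$ is of order $L$, the parameter $\tau$ converges, and \eqref{lnmu} gives
\begin{equation}\label{super}
\alpha\Lambda(t_\infty)\le\ln\cosh t_\infty .
\end{equation}

\subsection{Coding of a path}

Subtract $x$ from all fitnesses and call $f$ the resulting landscape, so that $f(o)=0$ and $f(w)=t$. A walk is coded by the word listing the bits it flips. The walks between two sites at distance $d$ have exponential generating function $G_d$, as observed in \cite{bbs}.

If the fitness increases by $u$ between the endpoints, we give a walk of length $n$ the \emph{weight} $u^{n-1}/(n-1)!$. For a self-avoiding walk this is the probability of being open. The total weight of all walks is $G_d'(u)$.

Consider the walks $o=v_0,v_1,\ldots,v_\ell=w$ equipped with times $0=s_0<s_1<\cdots<s_\ell=t$. The product of counting measure and Lebesgue measure on these objects has mass $\mu$. Dividing by $\mu$ defines a random timed walk, the \emph{spine}, whose law is written $\bP$. Let $a_1\cdots a_\ell$ be its word, $n_a$ the number of occurrences of the letter $a$, and $\cA$ the event that the spine is self-avoiding. Thus $\E^x(\Theta)=\mu\,\bP(\cA)$.

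Two descriptions follow directly from the definition.
\begin{itemize}
\item[(A)] Take independent Poisson variables $n_a$ of mean $t$, conditioned to be odd for $a\le H$ and even for $a>H$. Their sum $\ell$ has mean $N$. The counts of the spine have density $\ell/N$ with respect to this product law. Given the counts, the word is a uniform arrangement. Independently, the gaps $s_p-s_{p-1}$ are distributed as $tE_p/(E_1+\cdots+E_\ell)$, with $E_p$ independent standard exponentials.
\item[(B)] Given $v_{\ell-1}$, the flips of the different bits during $(0,t)$ form independent rate $1$ Poisson processes, each conditioned on the parity required to reach $v_{\ell-1}$.
\end{itemize}
For either parity and all $t\le1$, a conditioned Poisson variable satisfies
\begin{equation}\label{mom}
\E\big(n_a(n_a-1)\big)=t^2,\qquad \E(n_ae^{2n_a})\le C\,\E(n_a).
\end{equation}

To a pair of indices $i<j$ we attach
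\[
m=j-i,\qquad m'=\ell-m,\qquad u=s_j-s_i,\qquad y=u/t,\qquad d=d(v_i,v_j).
\]
The pair is \emph{short} if $m\le N^{1/5}$, and \emph{long} otherwise.

\subsection{Short pairs}

Let $g=t(\ln N)^2/N$, so that $Lg^2\le2(\ln N)^4/N$. In a subword, a \emph{repeat} is a letter equal to an earlier letter of that subword. Fix an integer $k\ge0$. For $q=1,2$, let $J_q$ be the number of $p\in(k,\ell-k-2]$ with $a_p=a_{p+q}$.

\begin{lemma}\label{short}
The following hold w.h.p.
\begin{itemize}
\item[(a)] $\ell=(1+o(1))N$, $\max_an_a\le\ln N$ and $\sum_an_a(n_a-1)=(\tau+o(1))N$.
\item[(b)] All gaps are at most $g$, and $\frac L2\sum_p(s_p-s_{p-1})^2=\tau+o(1)$.
\item[(c)] No $N^{1/5}$ consecutive letters contain two repeats. The first $N^{1/5}$ and the last $N^{1/5}$ letters, taken together, are distinct. At most $(\ln N)^2$ positions $p$ have $a_p\in\{a_{p+1},a_{p+2},a_{p+3}\}$.
\end{itemize}
Moreover, given counts satisfying (a) and given the first and last $k$ letters, $(J_1,J_2)$ converges to a pair of independent Poisson variables of mean $\tau_\infty$, uniformly in the conditioning.
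\end{lemma}

\paragraph{Proof.}
Under the product law in (A), \eqref{mom} shows that both sums in (a) have variance $O(N)$, and that $\sum_a\P(n_a>\ln N)=O(1/N)$. So (a) holds under this law, and the density $\ell/N$ tends to $1$ in $L^1$. This proves (a). Statement (b) follows from the representation of the gaps.

Condition on counts satisfying (a). Given any $2\ell/3$ letters or fewer, a further letter takes any prescribed value with probability at most
\begin{equation}\label{rho}
\rho=4(\ln N)/N .
\end{equation}
The first two statements of (c) therefore fail with probabilities $O(N^{9/5}\rho^2)$ and $O(N^{2/5}\rho)$. The count in the third has mean $O(\ln N)$.

Finally, take $h$ distinct events among those counted by $J_1$ and $J_2$. If they involve $2h$ distinct positions, their joint probability is
\[
\Big(\sum_an_a(n_a-1)+O(\ln N)\Big)^h\big(\ell+O(1)\big)^{-2h}\sim(\tau/N)^h .
\]
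Otherwise, view the events as the edges of a graph on the positions. A component with $n$ positions has $O(N)$ placements and costs a factor $\rho^{n-1}$, and some component has $n\ge3$. These families contribute $O((\ln N)^{2h}/N)$ in total. The joint factorial moments of $(J_1,J_2)$ thus converge to those of the stated limit. \hfill$\square$

\subsection{Long pairs}

The next estimate is where the uniformity in $H$ and $x$ comes from.

\begin{lemma}\label{long}
There are $c>0$ and a sequence $\eta_k\to0$ such that, for each $k$, with probability at least $1-\eta_k-o(1)$, all long pairs with $m'>k$ satisfy
\[
d\ge c\min(m,m'),\qquad G_d'(u)\le3\mu^{y}e^{-c\min(m,m')}.
\]
\end{lemma}

\paragraph{An inequality.}
For parity-conditioned Poisson flips leading from $o$ to $w$, the mean distance travelled in a time interval of length $u=yt$ is
\[
\bar d(u)=H\,\frac{\sinh u\,\cosh(t-u)}{\sinh t}+(L-H)\,\frac{\sinh u\,\sinh(t-u)}{\cosh t}.
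\]
Comparing with the mean number of flips gives $\bar d(u)\le Ny$ and $|\bar d(u)-\bar d(u')|\le N|u-u'|/t$. We claim that
\begin{equation}\label{key}
\bar d(u)\Lambda(u)-yH\Lambda(t)\ge\tfrac13Lt^2\,y(1-y)\Lambda(u)\ge\tfrac1{18}Ny(1-y)\Lambda(u).
\end{equation}
Let $h(u)=\Lambda(u)\sinh(u)/u$. The inequality $\ln z\le\frac12(z-1/z)$ at $z=\coth u$ gives $\Lambda(u)\sinh u\cosh u\le\frac12$. Hence
\[
(\ln h)'(u)=\coth u-\frac1u-\frac1{\Lambda(u)\sinh u\cosh u}\le1-2=-1,
\]
and so $1-h(t)/h(u)\ge(t-u)/2$. Therefore
\[
H\frac{\sinh u}{\sinh t}\Lambda(u)-yH\Lambda(t)
=H\frac{\sinh u}{\sinh t}\Lambda(u)\Big(1-\frac{h(t)}{h(u)}\Big)
\ge\frac{Ht\,y(1-y)\Lambda(u)}{2\sinh1}.
\]
The second term of $\bar d(u)$ is at least $(L-H)t^2y(1-y)/\cosh1$. Adding the two bounds and using \eqref{tau} proves \eqref{key}.

\paragraph{Concentration.}
We may suppose $k$ large. A sum of $n$ standard exponentials is below $2n/3$ with probability at most $e^{-cn}$. There are at most $\ell$ pairs with a given $m$, and $m'+1$ pairs with a given $m'$. So, outside an event of probability $\eta_k+o(1)$, all long pairs with $m'>k$ satisfy
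\begin{equation}\label{times}
Ny\ge m/2,\qquad N(1-y)\ge m'/2,\qquad\text{hence}\qquad Ny(1-y)\ge\tfrac14\min(m,m').
\end{equation}

Now condition on $v_{\ell-1}$ and use (B). Let $V_s$ be the position at time $s$, with $V_t=v_{\ell-1}$. Replacing $w$ by $v_{\ell-1}$ changes $\bar d$ and $N$ by $O(1)$.

Let $I\subset[0,t]$, and let $\xi_a$ be a function of the flips of the bit $a$ such that $|\xi_a|$ is at most the number of these flips in $I$. By \eqref{mom}, $\sum_a\E(\xi_a^2e^{|\xi_a|})\le CN|I|/t$. The exponential Markov inequality then gives, for $\nu\ge N|I|/t$ and $\epsilon=1/400$,
\begin{equation}\label{bern}
\P\Big(\Big|\sum_a(\xi_a-\E\xi_a)\Big|\ge\epsilon\nu\Big)\le2e^{-c\nu}.
\end{equation}
This applies to the number of flips in $I$. It applies to $d(V_\sigma,V_{\sigma'})$ with $I=[\sigma,\sigma']$. It also applies to $d(V_\sigma,V_{\sigma'})-d(o,v_{\ell-1})$ with $I$ the complement of $[\sigma,\sigma']$.

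Cut $[0,t]$ into $\lceil N\rceil$ equal cells. For grid points $\sigma<\sigma'$, put $\tilde y=(\sigma'-\sigma)/t$ and $\nu=N\min(\tilde y,1-\tilde y)$. By \eqref{bern}, except with probability $Ce^{-c\nu}$, the distance $d(V_\sigma,V_{\sigma'})$ is within $\epsilon\nu+O(1)$ of $\bar d(\sigma'-\sigma)$, and each cell touching $\sigma$ or $\sigma'$ contains at most $\epsilon\nu+O(1)$ flips. Summed over the grid pairs with $N\tilde y\ge N^{1/5}/4$ and $N(1-\tilde y)\ge k/4$, the failure probabilities are at most
\[
CN^2e^{-cN^{1/5}}+C\sum_{n\ge k/4}(n+1)e^{-cn}.
\]
Enlarge $\eta_k$ accordingly, and round $s_i$ and $s_j$ to the grid. For all long pairs with $m'>k$ we get
\begin{equation}\label{conc}
|d-\bar d(u)|\le6\epsilon Ny(1-y)+O(1)\le\tfrac1{36}Ny(1-y).
\end{equation}

\paragraph{End of the proof.}
By \eqref{key} and \eqref{conc},
\[
d\Lambda(u)-yH\Lambda(t)\ge\tfrac1{36}Ny(1-y)\Lambda(u).
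\]
With \eqref{times}, this gives the lower bound on $d$. Also $d\le2Ny$, so $R_d(u)\le d/u+L\tanh t\le3N/t$. By convexity, $\ln\cosh u\le y\ln\cosh t$. Inserting these bounds in \eqref{Gprime} and \eqref{lnmu},
\[
\ln G_d'(u)-y\ln\mu\le\ln3-\tfrac1{36}Ny(1-y)\Lambda(u)+(1-y)\ln(N/t).
\]
Since $\ln(N/t)\le(1+4\ln N)\Lambda(u)$ and $Ny\ge N^{1/5}/2$, the last term is negligible compared with the previous one. We conclude by \eqref{times}. \hfill$\square$

\subsection{The good event}\label{good}

If $H=o(N)$, the word contains $o(N)$ letters $a\le H$ w.h.p. So for every fixed $n$,
\begin{equation}\label{outward}
\text{if $H=o(N)$, then w.h.p.\ all pairs with $m'\le n$ have $d=H+m'$.}
\end{equation}

Fix $D\ge3$. Then w.h.p.\ all long pairs satisfy $d\ge\min(D,H+m')$. Indeed, for $m'>n$ with $n$ large this follows from Lemma~\ref{long}. For $m'\le n$ it follows from $d\ge H-m'$ when $H\ge D+n$, and from \eqref{outward} otherwise.

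The \emph{good event} is the intersection of this event with (a), (b) and (c). On it:
\begin{itemize}
\item Short pairs have $d\in\{m,m-2\}$. Apart from $(0,\ell)$, a pair can have $d\le2$ only if $m\le4$.
\item The spine is self-avoiding if and only if $J_1=0$.
\item The site $v_i$ is at distance at least $\min(D,i,\ell-i)$ from both $o$ and $w$.
\end{itemize}
In particular $\bP(\cA)\to e^{-\tau_\infty}$, which proves that $\E^x(\Theta)\sim e^{-\tau}\mu$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Planting the spine}

Fix an integer $k\ge0$, with $k=0$ when $t_\infty=0$, and take $D=k+7$ in the good event. The site $v_i$ is a \emph{middle} site if $k<i<\ell-k$, and a \emph{deep} site if $k+7\le i\le\ell-k-7$. The $2k+2$ sites that are not middle sites, together with their times, form the \emph{ends}.

Let $U$ consist of the middle sites and all neighbours of the deep sites. On the good event, $U$ is at distance more than $k$ from $o$ and $w$.

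Take $f$ independent of the spine, and build two further landscapes.
\begin{itemize}
\item $f^\circ$ is obtained from $f$ by giving each end site its time as fitness. It is defined on the event $\cA^\circ$ that $\ell>2k$ and the end sites are distinct, which holds w.h.p.
\item $\hat f$ is obtained from $f$ by setting $\hat f(v_i)=s_i$ for all $i$, and by drawing fresh independent fitnesses at the sites of $U$ that are off the spine. It is defined on $\cA$.
\end{itemize}
Let $\Theta^\circ$ and $\hat\Theta$ be their numbers of open paths. Define
\[
Y=\frac1\mu\sum G'_{d(p_k,p_k')}\big(f(p_k')-f(p_k)\big),
\]
where the sum is over the pairs of paths $o=p_0,\ldots,p_k$ and $w=p'_0,\ldots,p'_k$ such that $f(p_0)<\cdots<f(p_k)<f(p_k')<\cdots<f(p_0')$. For $k=0$ we have $Y=1$.

The fitnesses have density $1$ on $(0,t)$. Integrating over those of a path, or over those of its two ends, gives for any $\Phi\ge0$
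\begin{align}
\E^x\sum_{\pi\text{ open}}\Phi(\pi,f)&=\mu\,\bE\big[\Phi((v_i)_i,\hat f);\cA\big],\label{palm}\\
\E^x\big[Y\Phi(f)\big]&=\bE\big[\Phi(f^\circ);\cA^\circ\big].\label{palm2}
\end{align}
The variable $Y$ depends only on sites within distance $k$ of $o$ or $w$. Hence $Y(\hat f)=Y(f^\circ)$ on the good event.

\subsection{The two ends}

\begin{lemma}\label{ends}
Suppose $t_\infty>0$. Then $Y$ converges in law to $W_kW_k'$, the product of two independent copies of \eqref{Wk} with parameters $(\alpha,t_\infty)$, and $Y$ is uniformly integrable as $L\to\infty$. Moreover $W_k\to W$ in $L^1$, and $W>0$ almost surely.
\end{lemma}

\paragraph{Proof.}
Write $r=r(\alpha,t_\infty)$. Keep in $Y$ only the terms with $f(p_k)\le T/L$ and $f(p_k')\ge t-T/L$. By \eqref{palm2} the discarded part has mean at most
\[
\bP(s_k>T/L)+\bP(t-s_{\ell-k}>T/L)\le Ck/T+o(1).
\]
Explore the retained paths from $o$ and from $w$. Each of the $L$ neighbours of a site falls in the relevant fitness range with probability at most $T/L$. So the number of sites reached is tight, and w.h.p.\ all the bits flipped in the exploration are distinct. After multiplying fitness differences by $L$, the two explored trees converge to two independent copies of the population in \eqref{Wk}, stopped at time $T$. In the limit, each flipped bit is at most $H$ with probability $\alpha$, independently.

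Such a bit lowers $d(p_k,p_k')$ by one, and any other bit raises it by one. By \eqref{Gprime}, for bounded $n$ and $\sigma$,
\[
G'_{H-n}(t-\sigma/L)/\mu=(\coth t_\infty)^ne^{-r\sigma}+o(1).
\]
Letting $T\to\infty$ gives the convergence in law. Uniform integrability follows, because $\E^x(Y)=\bP(\cA^\circ)\to1=\E(W_kW_k')$.

For the convergence of $W_k$ we use Biggins' theorem \cite{big,lyons}: if the terms $T_i$ of $W_1$ satisfy $\E\sum T_i=1$, $-\infty<\E\sum T_i\ln T_i<0$ and $\E(W_1\ln^+W_1)<\infty$, then $W_k$ converges in $L^1$. Here $W_1$ has finite variance, and $\E\sum T_i\ln T_i=\E(A\ln A)/r-1$. By \eqref{super},
\[
\E(A\ln A)\le\alpha\Lambda(t_\infty)\coth t_\infty\le\coth t_\infty\,\ln\cosh t_\infty<\tanh t_\infty\le r,
\]
since $\ln\cosh u\le u^2/2<\tanh^2u$ on $(0,1]$. So the theorem applies. Finally, the ancestor has infinitely many children, so $\P(W=0)$ is $0$ or $1$. It is $0$ because $\E(W)=1$. \hfill$\square$

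\subsection{Bubbles}

Suppose that $\cA$ holds. An \emph{excursion} of the pair $i<j$ is a self-avoiding path from $v_i$ to $v_j$ that has no interior site on the spine and is not an edge of the spine. Its weight is the probability, given the spine, that it is open in $\hat f$.

An open path of $\hat f$ visits spine sites in increasing order of index. It therefore consists of spine edges and of excursions with disjoint interiors and disjoint time intervals. It is determined by its set of excursions.

A \emph{bubble} is an excursion between deep sites of one of three types:
\begin{itemize}
\item a \emph{shortcut}, with $m=3$ and length $1$, which replaces the subword $aba$ by $b$;
\item a \emph{swap}, with $m=2$ and length $2$, which replaces $ab$ by $ba$;
\item a \emph{detour}, with $m=1$ and length $3$, which replaces $b$ by $aba$.
\end{itemize}
Let $\hat K$ be the number of bubbles that are open in $\hat f$. It depends only on the spine and on the fresh fitnesses. Two bubbles \emph{overlap} if their open time intervals intersect. Put $\kappa=t_\infty+\tau_\infty$.

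\begin{lemma}\label{bubbles}
On the intersection of $\cA$ with the good event, the bubbles have total weight $J_2+2t+\tau+o(1)$, the other excursions of short pairs have total weight $o(1)$, and two open bubbles overlap with conditional probability $o(1)$. Moreover, for every $n\ge0$,
\[
\bP(\cA,\ \hat K=n\mid\text{ends})\to e^{-\tau_\infty}\,e^{-2\kappa}\frac{(2\kappa)^n}{n!}\qquad\text{in probability.}
\]
\end{lemma}

\paragraph{Weights of the bubbles.}
There are $J_2$ shortcuts, each of weight $1$. The swap from $v_i$ to $v_{i+2}$ has weight $s_{i+2}-s_i$, and it exists unless its interior site is on the spine. By (c), this excludes $O((\ln N)^2)$ values of $i$. So the swaps weigh $2t+o(1)$ in total.

A deep site has at most four neighbours on the spine. Each edge between deep sites therefore carries $L-O(1)$ detours, each of weight $(s_{i+1}-s_i)^2/2$. By (b), the detours weigh $\tau+o(1)$ in total.

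\paragraph{Other short excursions.}
The series $G_d(u)$ is dominated coefficient by coefficient by $u^de^{Lu^2/2}$. For a short pair, $u\le mg$ and $Lu^2\le1$. So for $q=0,1,2$, the walks of length at least $d+2q$ have total weight at most $Cd\,u^{d-1}(Lu^2)^q$. Using (c) to count the pairs, we get the following bounds.
\[
\begin{array}{l|l|l}
\text{pairs}&\text{lengths}&\text{total weight}\\\hline
d\ge3&\text{all}&O(Ng^2)\\
m=4,\ d=2&\text{all}&O(g(\ln N)^2)\\
m=3,\ d=1&\ge3&O(Lg^2(\ln N)^2)\\
m=d=2&\ge4&O(NLg^3)\\
m=d=1&\ge5&O(NL^2g^4)
\end{array}
\]
For the first line, sum $O(N)\,d\,((d+2)g)^{d-1}$ over $3\le d\le N^{1/5}$. Each entry is $O((\ln N)^8/N)$. There remain the excursions of the three bubble shapes that have an endpoint which is not deep. By (c) none of them is a shortcut, so they weigh $O(g+Lg^2)$.

\paragraph{Law of $\hat K$.}
Overlapping bubbles have disjoint interiors. For two swaps or two detours, this follows from the parity of the sites. If a detour contained the interior site of an overlapping swap, then by parity its other interior site would lie on the spine, which is excluded. Consequently, two bubbles with a common interior site are never both open, because that site would need a fitness in two disjoint intervals.

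Two shortcuts do not overlap, by (c). The swaps and detours overlapping a given bubble weigh $O(g+Lg^2)$. So the expected number of overlapping pairs of open bubbles is $O((\ln N)^2(g+Lg^2))=o(1)$.

We now use the Chen--Stein bound \cite[Theorem~1]{agg}. If each indicator $I_\beta$ is independent of the family of those outside a set $\mathcal N_\beta\ni\beta$, then the total variation distance between $\sum I_\beta$ and the Poisson law of the same mean is at most
\[
2\sum_\beta\sum_{\beta'\in\mathcal N_\beta}\E(I_\beta)\E(I_{\beta'})+2\sum_\beta\sum_{\beta'\in\mathcal N_\beta\setminus\{\beta\}}\E(I_\beta I_{\beta'}).
\]
Apply it, given the spine, to the swaps and detours, with $\mathcal N_\beta$ the set of those sharing an interior site with $\beta$. A site is adjacent to at most three deep sites, so $|\mathcal N_\beta|=O(1)$. The first sum is then $O(g)$, and the second is zero.

Thus, given the spine, $\hat K-J_2$ is asymptotically Poisson with mean $2t_\infty+\tau_\infty$. On the good event $\cA=\{J_1=0\}$, and the last statement of Lemma~\ref{short} completes the proof. \hfill$\square$

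\subsection{The effect of planting the middle}

\begin{lemma}\label{compare}
Let
\[
\epsilon_k=\limsup_{L\to\infty}\bE\Big[\min\Big(1,\frac{|\hat\Theta-\Theta^\circ-2^{\hat K}|}M\Big);\cA\cap\cA^\circ\Big].
\]
If $t_\infty>0$, then $\epsilon_k\to0$ as $k\to\infty$. If $t_\infty=0$, then $\epsilon_0=0$.
\end{lemma}

We work on the good event. The landscapes $\hat f$ and $f^\circ$ agree outside $U$, so only paths that meet $U$ matter.

\paragraph{Paths of $\hat f$ that meet a middle site.}
When no two open bubbles overlap, exactly $2^{\hat K}$ open paths use no excursions other than bubbles, and all of them meet the middle. Any other open path that meets the middle uses an excursion which is not a bubble. All its excursions have $i>k$ or $j<\ell-k$, and hence $m'>k$.

Let $S_0$ be the total weight of the bubbles. Let $S$ be the sum of $M^{-y}\times(\text{weight})$ over the other excursions with $m'>k$. The values of $y$ along a path add up to at most $1$. So, given the spine, the expected number of these other open paths is at most
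\[
M\,S\,e^{S+S_0}.
\]
By Lemmas~\ref{short} and~\ref{bubbles}, $S_0$ is tight, with a limit law that does not depend on $k$. By Lemmas~\ref{long} and~\ref{bubbles}, outside an event of probability $\eta_k+o(1)$,
\begin{equation}\label{S}
S\le o(1)+3\sum_{m'>k}(m'+1)e^{-cm'}.
\end{equation}
This is what we need when $t_\infty>0$.

When $t_\infty=0$ and $k=0$, we bound the terms with $m'>n$ as in \eqref{S}, with $n$ large. For $1\le m'\le n$, \eqref{outward} and \eqref{Gprime} give, w.h.p.,
\[
M^{-y}G_d'(u)\le M^{-y}G'_{H+m'}(t)\le(1+m')(\tanh t)^{m'}M^{1-y}.
\]
Here $N(1-y)$ is tight and $\ln M=O(N)$, so the right-hand side tends to $0$ in probability. Thus $S\to0$ in probability on $\cA$.

\paragraph{The remaining paths.}
Let $\Gamma$ be the number of open paths of $f^\circ$ that meet $U$. Given the spine, $\hat f$ and $f^\circ$ have the same law off the middle sites. So the number of open paths of $\hat f$ that meet $U$ but no middle site is stochastically at most $\Gamma$. It remains to show that $\Gamma/M\to0$ in probability.

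Call a path \emph{regular} if its length is at most $2N$ and at most $2(k+7)$ of its sites are within distance $k+6$ of $\{o,w\}$. The spine is regular on the good event. By \eqref{palm}, the expected number of irregular open paths of $f$ is $o(M)$, while $\E^x(\Theta)\le M$. By \eqref{palm2} and the uniform integrability of $Y$, it follows that $\Theta^\circ/M$ is tight and that $f^\circ$ has w.h.p.\ only $o(M)$ irregular open paths.

Condition on $f$, on the ends, and on counts satisfying (a). This determines $f^\circ$, and the middle of the word is still a uniform arrangement. It suffices to show that any fixed regular path $\pi$ meets $U$ with conditional probability $o(1)$, uniformly in $\pi$.

There are twelve middle sites that are not deep, and they lie within distance $k+6$ of $\{o,w\}$. By \eqref{rho}, each belongs to $\pi$ with probability at most $2(k+7)\rho$.

Next let $v_i$ be deep with $i\le\ell/2$; the case $i>\ell/2$ is symmetric. Fix a site $z$, reveal the word up to $a_{i-7}$, and let $F$ be the set of bits where $z$ and $v_{i-7}$ differ. Suppose that $d(v_i,z)\le1$. Then $|F|\le8$. Among the seven letters $a_{i-6},\ldots,a_i$, every value outside $F$, with at most one exception, occurs at least twice. Hence at least three of the seven letters belong to $F$ or are repeats. By \eqref{rho}, this has probability $O(\rho^3)$. Summing over $i$ and over $z\in\pi$ gives $O(N^2\rho^3)=o(1)$. \hfill$\square$

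\subsection{Conclusion}

Let $Z=\Theta/M$ and fix $\theta>0$. Let $K$ and $K'$ be Poisson with means $\kappa$ and $2\kappa$, and define
\[
\psi(s)=\mu e^{-\tau_\infty-\kappa}\,\E\big(1-e^{-s2^K/M}\big),
\qquad\text{so that}\qquad
\psi'(s)=\frac\mu Me^{-\tau_\infty}\,\E\big(e^{-s2^{K'}/M}\big).
\]
Let $0\le s\le\theta$, and let $\chi$ be measurable with values in $[0,1]$. By \eqref{palm},
\[
\E^x\big[Z\chi(Y)e^{-sZ}\big]=\frac\mu M\,\bE\big[\chi(Y(\hat f))\,e^{-s\hat\Theta/M};\cA\big].
\]
On the right, we may replace $Y(\hat f)$ by $Y(f^\circ)$ and, by Lemma~\ref{compare}, $\hat\Theta$ by $\Theta^\circ+2^{\hat K}$. The error is at most $(1+\theta)\epsilon_k+o(1)$. Given the ends, $f^\circ$ is independent of $\cA$ and $\hat K$. So Lemma~\ref{bubbles} and \eqref{palm2} yield, uniformly in $s$ and $\chi$,
\begin{equation}\label{stein}
\Big|\E^x\big[Z\chi(Y)e^{-sZ}\big]-\psi'(s)\,\E^x\big[Y\chi(Y)e^{-sZ}\big]\Big|\le(1+\theta)\epsilon_k+o(1).
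\end{equation}

For the choice $\chi(Y)=e^{-(\psi(\theta)-\psi(s))Y}$, the left-hand side of \eqref{stein} is the absolute value of the derivative of
\[
s\mapsto\E^x\exp\big(-sZ-(\psi(\theta)-\psi(s))Y\big).
\]
Integrating over $[0,\theta]$ gives
\[
\big|\E^x(e^{-\theta Z})-\E^x(e^{-\psi(\theta)Y})\big|\le\theta(1+\theta)\epsilon_k+o(1).
\]
Let $L\to\infty$ and then, if $t_\infty>0$, let $k\to\infty$. By Lemmas~\ref{ends} and~\ref{compare},
\[
\E^x(e^{-\theta Z})\to\E\big(e^{-\psi_\infty(\theta)WW'}\big),\qquad\psi_\infty=\lim_{L\to\infty}\psi .
\]
If $\mu_\infty<\infty$, this is the Laplace transform of $\sum_{i\le\Pi}2^{K_i}$ divided by $\max(1,\mu_\infty)$. If $\mu_\infty=\infty$, then $\psi_\infty(\theta)=e^{-\tau_\infty}\theta$, so $\Theta/(e^{-\tau}\mu)\to WW'$ in law. Theorem~\ref{thm1} is proved.

\section{Proof when $H$ is of order $L$}\label{sec4}

\subsection{The profile}

The function $\ln G_H$ vanishes at $1-x^*_{H/L}$. Its first derivative there is $r_LL$, and its second derivative nearby is $O(L)$. At the point
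\[
x(z)=x^*_{H/L}+\frac{\ln L+z}{r_LL}
\]
we therefore have $\mu\to r^*e^{-z}$, so that $\lambda=e^{b_\alpha-z}$. The first part of Theorem~\ref{thm2} now follows from Theorem~\ref{thm1}.

Let $X$ be the supremum of the starting fitnesses for which an open path exists, with $X=0$ if there is none. It is a function of the other fitnesses, and $\P(\Theta\ge1)=\E(X)$. We have just shown that
\[
\Xi_L=r_LL\,(X-x^*_{H/L})-\ln L
\]
converges in law to $b_\alpha+\ln W+\ln W'+\mathcal G$, where $\mathcal G$ is an independent standard Gumbel variable, of mean $\gamma$. The second part of the theorem, including the integrability of $\ln W$, will follow once $\Xi_L$ is shown to be uniformly integrable.

Since $G_H'=HG_{H-1}+(L-H)G_{H+1}$ and $(\ln G_d)'\ge d$, we have
\begin{equation}\label{growth}
G_H'(u')\ge e^{(H-1)(u'-u)}G_H'(u)\qquad\text{for }u\le u'.
\end{equation}
The bound $\P^x(\Theta\ge1)\le\mu$ then gives $\P(\Xi_L>z)\le Ce^{-cz}$ for $z\ge0$. For the lower tail we make many independent attempts in disjoint regions of the hypercube.

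\subsection{Paths with prescribed flips}

Let $\ba$ be an ordered list of $n$ distinct bits, all at most $H$. A walk \emph{follows} $\ba$ if it flips each of these bits exactly once, and in the given order. Let $\Theta_\ba$ count the open paths that follow $\ba$, and put
\[
\omega_n(u)=\frac1{n!}\Big(\frac u{\sinh u}\Big)^n.
\]

\begin{lemma}\label{prescribed}
For each $\epsilon>0$ there is $c>0$ such that, for large $L$, the conditions $H\ge\epsilon L$, $n\le3(\ln L)^2$ and $\mu\,\omega_n(t)\ge1$ imply $\P^x(\Theta_\ba\ge1)\ge c$.
\end{lemma}

\paragraph{Proof.}
The event is monotone in $x$, so we may decrease $t$ until $\mu\,\omega_n(t)=1$. It is enough to obtain a positive lower limit along any sequence satisfying the hypotheses of Theorem~\ref{thm1}. Then $t_\infty>0$, $N$ is of order $L$, and $0\le\ln\mu=O((\ln L)^3)$.

Let $H_1$ be the number of bits $a\le H$ with $n_a=1$. By (A), $H_1\ge Ht/\sinh t-L^{2/3}$ w.h.p. The spine follows $\binom{H_1}n$ of the $H!/(H-n)!$ possible lists, which is then a fraction at least $\omega_n(t)/2$ of them.

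By symmetry, $\P^x(\Theta_\ba\ge1)$ does not depend on $\ba$. Apply \eqref{palm} with $\Phi=\mathbf 1_{\{\pi\text{ follows }\ba\}}/\Theta_\ba$ and average over $\ba$. This gives
\[
\P^x(\Theta_\ba\ge1)\ge\tfrac12\,\bE\big[1/\hat\Theta_\ba;\cA\big]-o(1),
\]
where on the right $\ba$ is uniform among the lists followed by the spine, and $\hat\Theta_\ba$ refers to $\hat f$. Since $\bP(\cA)\to e^{-\tau_\infty}$, it suffices to show that $\hat\Theta_\ba$ is tight on $\cA$.

Given the spine and $\ba$, the mean of $\hat\Theta_\ba$ is at most $e^{S'}$, where $S'$ is the total weight of the excursions that occur in some path following $\ba$. We show that $S'$ is tight. Short pairs make a tight contribution, by Lemma~\ref{bubbles}. By Lemma~\ref{long}, long pairs with $m'>N^{1/5}$ contribute w.h.p.\ at most $3\mu\ell^2e^{-cN^{1/5}}=o(1)$.

Consider finally the pairs with $m'\le N^{1/5}$. With probability $1-O(nN^{1/5}/L)$, none of the first or last $N^{1/5}$ letters is in $\ba$. The bits of $\ba$ are then all $0$ at $v_i$ and all $1$ at $v_j$, so the excursion must itself follow $\ba$. Such walks have exponential generating function $G_d\,\omega_n$. We have $-n\le(\ln\omega_n)'\le0$ and $t-u\le N^{1/5}g$, so their total weight is at most
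\[
(G_d\,\omega_n)'(u)\le G_d'(u)\,\omega_n(u)\le2G_d'(u)/\mu .
\]
Outside an event of probability $\eta_k+o(1)$, Lemma~\ref{long} bounds the sum of these terms over $m'>k$ by a constant. For $m'\le k$, \eqref{Gprime} gives $G_d'(u)\le G_d'(t)\le C_k\mu$. As $k$ is arbitrary, $S'$ is tight. \hfill$\square$

\subsection{The lower tail}

Let $q$ be an integer with $1\le q\le(\ln L)^2$. Put $x=x(0)-C_1q^2/L$ and $\delta=C_0q/L$, where $C_0$ and then $C_1$ are chosen large. In this subsection the fitnesses are not shifted.

Reveal the fitnesses of the sites $o+e_a$ for $a\le H/2$, and of the sites $w+e_a$ for $H/2<a\le H$. By the Chernoff bound, except with probability $2e^{-q/4}$, we find bits $\beta_1,\ldots,\beta_q$ in the first group and $\beta'_1,\ldots,\beta'_q$ in the second such that each $o+e_{\beta_i}$ has its fitness in $(x,x+\delta)$ and each $w+e_{\beta_i'}$ has its fitness in $(1-\delta,1)$.

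Place these $2q$ bits on a circle, in the order $\beta_1',\beta_1,\beta_2',\beta_2,\ldots,\beta_q',\beta_q$. Let $Q_i$ be the set of sites whose bits equal to $1$ on the circle form an arc that starts at $\beta_i$ and has between $1$ and $2q-1$ elements. The sets $Q_i$ are disjoint and avoid $o$ and $w$. The only revealed sites in $Q_i$ are $o+e_{\beta_i}$ and $w+e_{\beta_i'}$.

These two sites are at distance $H-2$ in the subcube of dimension $L-2$ obtained by freezing the bits $\beta_i$ and $\beta'_i$. Let $\ba$ list the other $n=2q-2$ bits of the circle, in circular order after $\beta_i$. A path of the subcube that joins the two sites and follows $\ba$ stays in $Q_i$. Say that attempt $i$ succeeds if, for one such path, the interior fitnesses are increasing and lie in $(x+\delta,1-\delta)$. The $q$ attempts are independent, and any success gives an open path from $o$ to $w$.

By \eqref{growth}, the parameter $\mu$ of one attempt is at least
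\[
c\,G_H'(1-x-2\delta)\ge c\exp\big[(H-1)(C_1q^2-2C_0q)/L\big],
\]
while $\omega_n\ge e^{-Cq^2}$ on $(0,1]$. For $C_1$ large, Lemma~\ref{prescribed} applies, and each attempt succeeds with probability at least $c$. Hence
\[
\P(\Xi_L<-r_LC_1q^2)\le2e^{-q/4}+(1-c)^q\qquad\text{for }1\le q\le(\ln L)^2.
\]
For the largest $q$ this bound is $o(1/L)$, and $\Xi_L\ge-CL$ always. So $\Xi_L$ is uniformly integrable, and Theorem~\ref{thm2} is proved.

\section{Proof when $H=o(L)$}\label{sec5}

To prove the uniform estimate of Theorem~\ref{thm3}, it suffices to consider sequences along which $t$ and $\mu$ have limits. If $\mu\to0$, then $\P^x(\Theta\ge1)\le\mu\to0$. If $\mu\to\infty$, then $\P^x(\Theta\ge1)\to1$ by Theorem~\ref{thm1}. If $\mu$ has a finite positive limit, then \eqref{lnmu} forces $t_\infty=0$. In that case $W=W'=1$ and $\lambda=e^{-2}\mu_\infty$, and Theorem~\ref{thm1} gives the claim.

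When $\mu=1$ we have $t\to0$ and $N\sim Lt^2\to\infty$. Then \eqref{lnmu} reads $Lt^2/2\sim(H-1)\ln(1/t)$, which gives $t^2\sim\frac{H-1}L\ln\frac LH$.

\section{Proof when the fittest site is random}\label{sec6}

Now $H$ is binomial with parameters $L$ and $1/2$. The event $|H-L/2|>L^{2/3}$ has probability $o(1/L)$. Outside it, the expansion of Theorem~\ref{thm2} holds uniformly in $H$, because it holds along every sequence with $H/L\to1/2$. There we also have $r_L=r^*+O(L^{-1/3})$, where $r^*$ is taken at $\alpha=1/2$. Averaging over $H$, whose variance is $L/4$, Taylor's formula gives
\[
\P(\Theta\ge1)=x^*_{1/2}+\frac{\ln L+B_{1/2}}{r^*L}+\frac1{8L}\,\frac{\mathrm d^2x^*_\alpha}{\mathrm d\alpha^2}\Big|_{\alpha=1/2}+o(1/L).
\]

The function $t(\alpha)=1-x^*_\alpha$ solves $\ln\cosh t=\alpha\Lambda(t)$, so $t'=\Lambda(t)/r(\alpha,t)$. At $\alpha=1/2$ one has $\sinh2t=2$, and therefore
\[
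r^*=\frac{\sqrt5}2,\qquad\Lambda(t)=\Lambda_0,\qquad\partial_\alpha r=-\Lambda'(t)=1,\qquad\partial_tr=-\frac12 .
\]
It follows that $-t''=2\Lambda_0/(r^*)^2-\Lambda_0^2/(2(r^*)^3)$. Substituting this value for the second derivative of $x^*_\alpha$ proves Theorem~\ref{thm4}.

\end{document}
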